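\documentclass[aps,prl,preprint,groupedaddress]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}

\begin{document}

\title{Entanglement Bigamy in Real-Vector-Space Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wootters has shown that in real-vector-space quantum theory any number of two-dimensional systems, or rebits, can be pairwise maximally entangled. Here we determine how maximal entanglement can be shared among real systems of all finite dimensions. Among systems larger than rebits, monogamy is replaced by bigamy: the smaller member of a maximally entangled pair can have one further partner, but not two. We find every list of dimensions that allows all pairs to be maximally entangled, and every graph that the maximally entangled pairs can form. For $n\ge3$ systems of equal dimension $d$, all pairs can be maximally entangled exactly when $d=2$, or $n=3$ and $d=4$ or $8$. In the last two cases the state is essentially unique, and its amplitudes form the multiplication table of the quaternions or the octonions. We also prove inequalities that limit the sharing of less than maximal entanglement with three partners.
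\end{abstract}

\maketitle

\section{Introduction}

In ordinary quantum theory, a system that is maximally entangled with a partner at least as large as itself has no correlation with anything else. This is the simplest form of the monogamy of entanglement, which for qubits extends to a quantitative trade-off \cite{CKW,OV}. One way to learn what such a principle rests on is to test it in a neighboring theory. A natural choice is real-vector-space quantum theory, in which systems are still combined by the tensor product but all states and operators are real.

Wootters carried out this test for rebits and found that monogamy fails completely: $n$ rebits can be pairwise maximally entangled, for any $n$ \cite{Wootters}. The same effect was later found for fermionic modes \cite{DAriano}, and it has been analyzed in reconstructions of quantum theory \cite{Hoehn} and in general probabilistic theories \cite{Baldijao}. Wootters's states also supply the resource that lets the real theory imitate the complex one in networks \cite{McKague,Weilenmann}. In all these examples the entanglement shared by a pair is one ebit. Taking more copies does not raise it, because the states can be broadcast by local operations \cite{Weilenmann}.

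One would therefore like to know what happens for larger systems. Can two or three ebits be shared in this way? Is any form of monogamy left? In this paper we show that the answer to both questions is yes. We obtain a necessary and sufficient condition for $n$ real systems of arbitrary dimensions to be pairwise maximally entangled, with Wootters's result as the case in which every dimension is two. We then classify the graphs formed by the maximally entangled pairs. It turns out that only a rebit can be maximally entangled with three systems at least as large as itself. Any other system can manage two, and no more.

The closest earlier work on higher dimensions is Zhu's study of the masking of real states \cite{Zhu}. Zhu showed that the isometries that hide every real input from each of two outputs are those built from Hurwitz-Radon matrices, and he found their minimal dimensions. Our three-party construction and our Rule 1 below are his results, translated into statements about entanglement. The restrictions on further partners, the classifications and the inequalities are, as far as we know, new. In the complex theory, sharing in higher dimensions was considered in Ref.~\cite{Dennison}, and graphs of entangled pairs in Ref.~\cite{Plesch}. It is also known that in large complex dimensions the entanglement of formation obeys no dimension-independent monogamy inequality \cite{Lancien}. That result is asymptotic, however, and exactly maximal entanglement remains monogamous in the complex theory.

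Our first task is to find a convenient test for maximal entanglement.

\section{Recognizing maximal entanglement}

Every system $A$ has a real state space of finite dimension $d_A\ge2$. As in Ref.~\cite{Wootters}, we measure entanglement by the resources needed to form a state \cite{BDSW,CFR}:
\begin{equation}
E(\rho_{AB})=\min\sum_j p_j\,S\big(\Tr_B|\phi_j\rangle\langle\phi_j|\big),
\qquad \sum_j p_j|\phi_j\rangle\langle\phi_j|=\rho_{AB}.
\end{equation}
Here $S$ is the von Neumann entropy in bits, and the vectors $|\phi_j\rangle$ must be real. We call $A$ and $B$ {\em maximally entangled}, or {\em partners}, if $E(\rho_{AB})=\log_2\min(d_A,d_B)$. For two rebits this is the same as having unit real concurrence \cite{CFR}. We write $A\to B$ if $E(\rho_{AB})=\log_2 d_A$, that is, if $A$ and $B$ are partners and $d_A\le d_B$. The arrow goes both ways for partners of equal dimension.

The joint state of our systems may be mixed. Let $|\Psi\rangle$ be a real purification of it, and write $\langle X\rangle=\langle\Psi|X|\Psi\rangle$, leaving identity factors implicit. Single out two systems $A$ and $B$, put $d=d_A$, and let $R$ denote everything else, including the purifying system. For each real vector $a$ of $A$, define
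\begin{equation}
|v_a\rangle=\sqrt d\,\langle a|\Psi\rangle=\sum_{\beta,r}(M_a)_{\beta r}|\beta\rangle_B|r\rangle_R .
\end{equation}
The matrix $M_a$ depends linearly on $a$. The reductions of $|v_a\rangle\langle v_a|$ to $B$ and to $R$ are $M_aM_a^T$ and $M_a^TM_a$. The following four conditions are equivalent.
\begin{itemize}
\item[(i)] $A\to B$.
\item[(ii)] Every real unit vector in the support of $\rho_{AB}$ has the reduced state $I/d$ on $A$.
\item[(iii)] $M_a^TM_a=|a|^2\rho_R$ for every real $a$.
\item[(iv)] $\langle QX\rangle=(\Tr Q/d)\langle X\rangle$ for every real symmetric $Q$ on $A$ and every real $X$ on $R$.
\end{itemize}

To see this, note that every vector in a decomposition of $\rho_{AB}$ lies in its support, and that every real unit vector in the support occurs in some decomposition. Since $I/d$ is the only state of $A$ with entropy $\log_2d$, (i) and (ii) are equivalent. (Compare Ref.~\cite{Cavalcanti}.) Next, the support consists of the vectors $\langle r|\Psi\rangle$ with $r$ a real vector of $R$. A real symmetric matrix is determined by its quadratic form, so (ii) says that $|M_ar|^2=|a|^2\langle r|\rho_R|r\rangle$ for all $a$ and $r$. This is (iii). Finally, (iii) is (iv) for $Q=|a\rangle\langle a|$, and these operators span the symmetric matrices. The equivalence of (i) and (iv) is an extreme case of the trade-off between entanglement and classical correlation found by Koashi and Winter \cite{KW}.

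In the complex theory the analog of (iv) holds for all Hermitian $Q$. It then makes $\rho_{AR}$ a product state, which is monogamy. In the real theory the antisymmetric operators on $A$ can still be correlated with $R$.

Those operators are always tightly correlated with $B$. Suppose that $A\to B$, and let $a$ and $b$ be orthonormal. We claim that there is a real antisymmetric operator $J$ on $B$, of norm at most one, such that
\begin{equation}
J|v_a\rangle=|v_b\rangle,\qquad J|v_b\rangle=-|v_a\rangle. \label{J}
\end{equation}
Indeed, (iii) gives $M_a^TM_a=M_b^TM_b$ and $M_a^TM_b+M_b^TM_a=0$. It follows that $M_ar+M_bs$ and $M_br-M_as$ have the same length for all $r$ and $s$. We can thus define $J$ on the sum of the ranges of $M_a$ and $M_b$ by sending the first of these vectors to the second. On that subspace $J$ is orthogonal and squares to $-I$, so it is antisymmetric. We set $J=0$ on the orthogonal complement. In terms of the operators $L=|b\rangle\langle a|-|a\rangle\langle b|$ and $P=|a\rangle\langle a|+|b\rangle\langle b|$ on $A$, Eq.~(\ref{J}) is equivalent to
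\begin{equation}
LJ|\Psi\rangle=P|\Psi\rangle. \label{LJ}
\end{equation}

For a rebit, $P=I$ and we may take $L=-i\sigma_y$. In this case there is a converse. If Eq.~(\ref{J}) holds for some antisymmetric $J$, then $|v_{a\cos t+b\sin t}\rangle=e^{tJ}|v_a\rangle$. Since $e^{tJ}$ is an orthogonal operator on $B$, the reduction of this vector to $R$ does not depend on $t$, and (iii) follows. Hence
\begin{equation}
\hbox{for a rebit $A$:}\quad A\to B\iff LJ|\Psi\rangle=|\Psi\rangle\ \hbox{for some antisymmetric $J$ on $B$.} \label{rebit}
\end{equation}

\section{Sharing more than one ebit}

We start with examples. Identify the basis states $|0\rangle$ and $|1\rangle$ of a rebit with the complex numbers $1$ and $i$. Wootters's $n$-rebit states $|\mu\rangle$ and $|\nu\rangle$ (with all his signs positive) then have as amplitudes the real and imaginary parts of $2^{-(n-1)/2}z_1\cdots z_n$, where each $z_k$ is $1$ or $i$. This suggests replacing the complex numbers by the quaternions $\mathbb H$ or the octonions $\mathbb O$. Let $e_0=1,e_1,\ldots,e_{d-1}$ be the standard units, with $d=4$ or $8$, and define
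\begin{equation}
|T_d\rangle=\frac1d\sum_{j,k,l}\re\big((e_je_k)e_l\big)\,|jkl\rangle. \label{T}
\end{equation}
The trilinear form appearing here is known in algebra as a normed triality \cite{Baez}. For the quaternions,
\begin{equation}
|T_4\rangle=\frac14\Big[|000\rangle-\sum_{k=1}^3\big(|0kk\rangle+|k0k\rangle+|kk0\rangle\big)-\sum_{j,k,l=1}^3\epsilon_{jkl}|jkl\rangle\Big].
\end{equation}

Every pair in $|T_d\rangle$ is maximally entangled. A vector in the support of the first two systems has amplitudes $\re((e_je_k)w)$ for some $w$ in the algebra. This expression is the inner product of $\bar e_j$ with $e_kw$, and multiplication by $w$ scales all lengths by $|w|$. The matrix of amplitudes is therefore a multiple of an orthogonal matrix, and (ii) holds. The other pairs follow from the identity $\re((xy)z)=\re((yz)x)$. So each pair shares two ebits in $|T_4\rangle$ and three in $|T_8\rangle$.

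Because the quaternions are associative, we can go on to $n\ge3$ four-dimensional systems:
\begin{equation}
|Q_n\rangle=2^{-(n-1)}\sum_{j_1,\ldots,j_n}\re(e_{j_1}e_{j_2}\cdots e_{j_n})\,|j_1\cdots j_n\rangle. \label{Q}
\end{equation}
The same argument shows that the first two systems are partners. The real part of a product is unchanged by cyclic permutations, so all neighbors around the ring are partners. For complex numbers any two factors can be brought to the front, and we recover Wootters's result.

The three-party examples can also be extended to unequal dimensions. Write a positive integer as $m=2^{4p+q}\times(\hbox{odd})$ with $0\le q\le3$, and let
\begin{equation}
h(m)=8p+2^q .
\end{equation}
The Hurwitz-Radon theorem \cite{Radon,Hurwitz2,Shapiro} states that there exist real $m\times m$ matrices $U_a$, depending linearly on $a\in\mathbb R^d$ and satisfying $U_a^TU_a=|a|^2I$, if and only if $d\le h(m)$. Note that $h(m)\ge2$ exactly when $m$ is even, and that $h(m)\le m$, with equality only for $m=1,2,4,8$.

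Given such matrices, let $d_A=d$ and $d_B=d_C=m$, and consider the pure state of $ABC$ defined by
\begin{equation}
M_a=U_a/\sqrt m. \label{HR}
\end{equation}
The map $a\mapsto|v_a\rangle$ is Zhu's real masker \cite{Zhu}. Since $M_a^TM_a=M_aM_a^T=|a|^2I/m$, condition (iii) gives $A\to B$ and $A\to C$. The support of $\rho_{BC}$ consists of the vectors $|v_a\rangle$, which are all maximally entangled, so $B\to C$ as well.

\section{Limiting the number of partners}

We now derive four rules that hold in every real state. Different letters denote different systems, and in this section $D$ stands for everything other than $A$, $B$ and $C$.

\stmt{Rule 1}{If $A\to B$ and $A\to C$, then $d_A\le h(m)$, where $m$ is the rank of $\rho_B$.}

This is essentially the argument of Ref.~\cite{Zhu}. From $A\to B$ we have $M_a^TM_a=|a|^2\rho_{CD}$. From $A\to C$, after tracing out $D$, we have $M_aM_a^T=|a|^2\rho_B$. So all the $M_a$ with $a\ne0$ have the same kernel, and their common range is the support of $\rho_B$. Fix a unit vector $e$, and define $U_a$ on that support by $U_aM_e=M_a$. Then $U_a$ is linear in $a$, and $|U_aM_er|=|a|\,|M_er|$ for every $r$. The Hurwitz-Radon theorem now gives the rule.

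\stmt{Rule 2}{If $A\to B$, $A\to C$ and $d_A\ge3$, then $\rho_{AD}=(I/d_A)\otimes\rho_D$.}

Let $a$ and $b$ be orthonormal. Because $d_A\ge3$, there is a unit vector $e$ orthogonal to both. By Eq.~(\ref{J}) there are antisymmetric operators $J$ on $B$ and $K$ on $C$ with $J|v_e\rangle=|v_a\rangle$ and $K|v_e\rangle=|v_b\rangle$. Any real operator $X$ on $D$ commutes with $J$ and $K$, which commute with each other. Therefore
\begin{equation}
\langle v_a|X|v_b\rangle=-\langle v_e|JXK|v_e\rangle=-\langle v_e|KXJ|v_e\rangle=\langle v_b|X|v_a\rangle.
\end{equation}
But (iv), applied to $Q=|a\rangle\langle b|+|b\rangle\langle a|$, says that the first and last expressions add to zero. Both must then vanish. Thus the off-diagonal blocks $\langle a|\rho_{AD}|b\rangle$ are zero, while by (iii) each diagonal block is $\rho_D/d_A$.

Rule 2 restricts a system that has two partners at least as large as itself. The next rule applies when there is only one.

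\stmt{Rule 3}{If $A\to B$, $F\to A$ and $G\to A$, then $F$ and $G$ are rebits, and they are partners of each other.}

Choose an orthonormal pair in $F$ and one in $G$. Equation (\ref{LJ}) provides operators $J_F$ and $J_G$, both acting on $A$, with
\begin{equation}
L_FJ_F|\Psi\rangle=P_F|\Psi\rangle,\qquad L_GJ_G|\Psi\rangle=P_G|\Psi\rangle .
\end{equation}
Let $Q=(J_FJ_G+J_GJ_F)/2$, a symmetric operator of norm at most one. Using the two equations in either order, we find $QL_FL_G|\Psi\rangle=P_FP_G|\Psi\rangle$. We now take the inner product with $|\Psi\rangle$. On the left we apply (iv) for $A\to B$, and on the right we apply (iv) for $F\to A$ and $G\to A$. The result is
\begin{equation}
\frac{\Tr Q}{d_A}\,\langle L_FL_G\rangle=\frac{4}{d_Fd_G}.
\end{equation}
So $|\langle L_FL_G\rangle|\ge4/(d_Fd_G)$, whichever pairs were chosen. For fixed $L_G$, however, $\langle L_FL_G\rangle$ is a bilinear function of the pair $(a,b)$ chosen in $F$. If $d_F\ge3$, we can fix $a$ and find a unit vector $b\perp a$ for which this function vanishes. Hence $d_F=2$, and likewise $d_G=2$. It follows that $|\langle L_FL_G\rangle|=1$. As $L_FL_G$ is orthogonal, $L_FL_G|\Psi\rangle=\pm|\Psi\rangle$, and $F\to G$ by Eq.~(\ref{rebit}).

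\stmt{Rule 4}{If two rebits $F$ and $G$ are partners, then every other partner of $F$ is a partner of $G$.}

By Eq.~(\ref{rebit}), $L_FL_G|\Psi\rangle=\pm|\Psi\rangle$, since every antisymmetric operator on $G$ is a multiple of $L_G$. For another partner $B$ of $F$ we have $L_FJ|\Psi\rangle=|\Psi\rangle$ with $J$ acting on $B$. Multiplying these relations and using $L_F^2=-I$ gives $L_GJ|\Psi\rangle=\mp|\Psi\rangle$. So $G\to B$.

\section{Classifying the possibilities}

We can now say exactly which systems can be pairwise maximally entangled.

\stmt{Result 1}{Let $n\ge3$ and $2\le d_1\le\cdots\le d_n$. Real systems of these dimensions have a state in which every pair is maximally entangled if and only if
\begin{equation}
d_{n-2}\le h(d_{n-1}),\qquad\hbox{and either}\quad n=3\quad\hbox{or}\quad d_{n-2}=2. \label{main}
\end{equation}}

Suppose there is such a state, and call the last three systems $A$, $B$ and $C$. Since $B\to C$, the state $\rho_B$ has full rank, and Rule 1 gives $d_{n-2}\le h(d_{n-1})$. If $n\ge4$ and $d_{n-2}\ge3$, Rule 2 would leave $A$ unentangled with the first system. So Eq.~(\ref{main}) is necessary.

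For the converse we may assume $d_n=d_{n-1}$, because adding unused dimensions to the last system changes neither the entanglements nor their maximal values. If $n=3$, we use the state (\ref{HR}) with $m=d_2$. If $d_{n-2}=2$, then $d_{n-1}=2m$ for some integer $m$. We take Wootters's $n$-rebit state $|\mu\rangle$ and give the last two parties, in addition, the state $|\Phi\rangle=m^{-1/2}\sum_{k=1}^m|kk\rangle$. The first $n-2$ systems are partners of all the others by Eq.~(\ref{rebit}). Every vector in the support of the last pair is the product of $|\Phi\rangle$ with a maximally entangled vector of two rebits, so that pair satisfies (ii). This proves Result 1.

For example, systems of dimensions $(3,4,4)$ can be pairwise maximally entangled, while those of dimensions $(3,3,3)$ or $(4,4,4,4)$ cannot.

More generally, we can associate with any state its {\em graph}, in which the vertices are the systems and the edges join partners. When the dimensions are equal, the possibilities are as follows.

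\stmt{Result 2}{A graph is the graph of a state of real $d$-dimensional systems if and only if each of its connected components is of a kind allowed by this table:
\begin{center}
\begin{tabular}{l|l}
dimension & allowed components\\ \hline
$d=2$ & complete graphs of any size\\
$d=4$ & paths and cycles of any size\\
$d=8$ & single vertices, single edges and triangles\\
any other $d$\ \ & single vertices and single edges
\end{tabular}
\end{center}
For $d=4$ and $d=8$, a triangle is necessarily in the pure state $|T_d\rangle$, up to local orthogonal transformations.}

Every entry can be realized. Single vertices and edges need no comment, complete graphs of rebits come from $|\mu\rangle$, and the triangle for $d=8$ comes from $|T_8\rangle$. The state $|Q_n\rangle$ gives a cycle, with no further edges because of Rule 2. Discarding one of its systems gives a path. Several components are obtained by taking a tensor product.

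We turn to necessity, noting that all arrows now go both ways. For $d=2$ the claim is Rule 4. For $d\ge3$, Rule 2 allows each system at most two partners. If some system $A$ does have two partners $B$ and $C$, Rule 1 gives $d\le h(m)\le m\le d$, so that $m=d$ and $d$ is $4$ or $8$. It remains to show that for $d=8$ the systems $B$ and $C$ are then partners.

The proof of Rule 1 provides $8\times8$ matrices $U_a$ on $B$, and in the same way $W_a$ on $C$, such that $|v_a\rangle=U_a|v_e\rangle=W_a|v_e\rangle$ and $U_e=W_e=I$. For $a$ and $b$ orthogonal to $e$, the identity $U_a^TU_a=|a|^2I$ implies
\begin{equation}
U_a^T=-U_a,\qquad U_aU_b+U_bU_a=-2(a\cdot b)I,
\end{equation}
and similarly for $W$. These are the relations of the Clifford algebra with seven generators, which is the direct sum of two copies of the algebra of real $8\times8$ matrices \cite{Baez}. So only multiples of the identity commute with all the $U_a$. Expand $|v_e\rangle$ in a basis of the remaining systems, and regard the coefficients, which are vectors of $BC$, as $8\times8$ matrices $N_k$. For $a\perp e$ we have $U_aN_k=-N_kW_a$, and by transposition $N_l^TU_a=-W_aN_l^T$. It follows that $N_kN_l^T$ commutes with every $U_a$ and is a multiple of the identity. All the $N_k$ are therefore multiples of a single orthogonal matrix $N$. The support of $\rho_{BC}$ then consists of the vectors with matrices $U_aN$, and (ii) gives $B\to C$.

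Finally, consider a triangle $ABC$ with $d=4$ or $8$, purified by $D$. For a unit vector $a$, the state $\rho_{CD}=M_a^TM_a$ has rank at most $d_B=d$. Rule 2, applied to $C$, gives $\rho_{CD}=(I/d)\otimes\rho_D$. So $\rho_D$ has rank one, and the state of $ABC$ is pure. Write its amplitudes as $c\cdot(a\circ b)/d$, where $\circ$ is a bilinear product. Condition (iii) for $A\to C$ says that $|a\circ b|=|a|\,|b|$. By Hurwitz's theorem \cite{Hurwitz1,Baez,Shapiro}, orthogonal changes of basis in the two factors and in the value bring any such product on $\mathbb R^4$ or $\mathbb R^8$ to the multiplication of $\mathbb H$ or $\mathbb O$. Replacing $c$ by $\bar c$ then gives Eq.~(\ref{T}), and Result 2 is proved.

We next allow the dimensions to be chosen freely. Call a system {\em large} if its dimension is at least three, and consider a graph in which each vertex is marked either as a rebit or as large. By a {\em cluster} we mean a connected component of the subgraph formed by the rebits. The {\em valence} of a large vertex is the number of large vertices adjacent to it plus the number of clusters adjacent to it.

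\stmt{Result 3}{A marked graph is the graph of a real state, for some choice of the dimensions of the large systems, if and only if (a) adjacent rebits have the same neighbors apart from each other, and (b) every edge joining two large vertices has an endpoint of valence at most two.}

In particular, when there are no rebits, the graphs that occur are those in which every edge has an endpoint of degree at most two. In the complex theory the corresponding number is one. This is the sense in which real entanglement is bigamous.

Condition (a) is necessary by Rule 4. For (b), let $A$ and $B$ be large partners with $d_A\le d_B$. If $A$ has another partner $C$ with $d_C\ge d_A$, then by Rule 2 it has no third. Otherwise all its other partners are smaller than $A$, and by Rule 3 there is at most one of them, or they are rebits of a single cluster. In each case $A$ has valence at most two.

For the converse we construct a state. A {\em slot} will mean a pair of operators $(K_1,K_2)$ on a copy of $\mathbb H$, namely left multiplication by $i$ and $j$, or right multiplication by $i$ and $j$. These operators are antisymmetric and orthogonal. The two in a slot anticommute, and operators from different slots commute. Give each large vertex of valence at most two the space $\mathbb H$, with its two slots. Give each large vertex of valence $k\ge3$ the space $\mathbb H^{\otimes k}$, with the left slot of each factor. Every large vertex can then assign a separate slot to each large neighbor and to each adjacent cluster.

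We impose two kinds of constraint.
\begin{itemize}
\item For an edge between large vertices, with slots $(K_1,K_2)$ and $(K_1',K_2')$ at its ends, we require $K_1K_1'=K_2K_2'=1$.
\item For a cluster, let $Z_0,Z_1,\ldots,Z_t$ list the operators $L$ of its rebits and the operators $K_1$ of the slots assigned to it. We require $Z_0Z_j=1$ for $j=1,\ldots,t$.
\end{itemize}
The constraint operators are commuting real symmetric involutions. Every nonempty product of distinct ones is traceless, because $L$ is traceless and so is $q\mapsto uqw$ for $u,w\in\{1,i,j,k\}$ not both equal to 1. They therefore have a nonzero joint $+1$ eigenspace. Let $\rho$ be the normalized projector onto it. It is proportional to the sum of all products of distinct constraint operators, including the empty product.

Every edge of the graph now joins partners. For an edge at a rebit, this follows from Eq.~(\ref{rebit}), since $Z_jZ_k|\Psi\rangle=\pm|\Psi\rangle$ for all $j$ and $k$. An edge between large vertices has, by (b), an endpoint $A$ whose space is $\mathbb H$. Call the other endpoint $B$. The traceless symmetric operators on $\mathbb H$ are spanned by the nine maps $q\mapsto uqw$ with $u,w\in\{i,j,k\}$. Each such map $Q$ anticommutes with one of the two constraints of this edge, and those constraints act only on $AB$. Hence $\langle QX\rangle=-\langle QX\rangle=0$ for every $X$ on $R$, which is (iv).

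There are no other partners. Suppose $A$ and $B$ are not adjacent. Only products of constraints that act trivially outside $AB$ contribute to $\rho_{AB}$. If $A$ is a rebit, then by (a) any product acting nontrivially on $A$ also acts nontrivially on a neighbor of $A$, so that $\rho_{AB}=(I/2)\otimes\rho_B$. If both systems are large, the contributing products contain no constraint of the first kind, since every edge has an endpoint outside $AB$. They involve only operators $K_1$, and so they commute with the traceless symmetric involution $q\mapsto iqi$ on one factor $\mathbb H$ of $A$. The support of $\rho_{AB}$ thus contains a real eigenvector of this involution, whose reduced state on $A$ does not have full rank. By (ii), $A\to B$ fails, and for the same reason so does $B\to A$. This completes the proof of Result 3.

\section{Sharing less than maximal entanglement}

One might worry that the ban on a third partner applies only at the exact maximum, and could be evaded to any accuracy by using very large partners. We now show that it cannot.

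Let $A$ have dimension $d\ge3$, and let $B$, $C$ and $D$ be any three other systems. Choose a real orthonormal basis $a_1,\ldots,a_d$ in which every diagonal element of $\rho_A$ equals $1/d$. (Any real symmetric matrix can be given a constant diagonal by plane rotations.) The vectors $|v_k\rangle=|v_{a_k}\rangle$ then have unit length. Guided by Eq.~(\ref{J}), we define
\begin{equation}
c_B(j,k)=\max_J\,\langle v_k|J|v_j\rangle=\tfrac12\big\|M_{a_j}M_{a_k}^T-M_{a_k}M_{a_j}^T\big\|_1, \label{c}
\end{equation}
where $J$ ranges over the antisymmetric operators on $B$ of norm at most one, and $\|\cdot\|_1$ is the trace norm. The second expression follows from the block-diagonal normal form of an antisymmetric matrix. We define $c_C$ and $c_D$ in the same way. These numbers lie between 0 and 1, and $c_B=1$ whenever $A\to B$. If $B$ is a rebit, the formula $|\langle\sigma_y\otimes\sigma_y\rangle|$ of Ref.~\cite{CFR} shows that $c_B(j,k)$ is the real concurrence of the state obtained by projecting $A$ onto the plane of $a_j$ and $a_k$.

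\stmt{Result 4}{For $d\ge3$, and for $B$, $C$ and $D$ of any finite dimensions, every real state satisfies
\begin{equation}
\arcsin c_B(1,2)+\arcsin c_C(2,3)+\arcsin c_D(3,1)\le\pi \label{arcsin}
\end{equation}
and
\begin{equation}
E(\rho_{AB})+E(\rho_{AC})+E(\rho_{AD})\le3\log_2d-\frac{1}{52\,d}. \label{gap}
\end{equation}
Every triple of values giving equality in Eq.~(\ref{arcsin}) is attained.}

By adding an unused dimension where necessary, we can make $B$, $C$ and $D$ even-dimensional. The normal form then shows that the maxima in Eq.~(\ref{c}) are attained by operators $J_B$, $J_C$ and $J_D$ that are orthogonal as well as antisymmetric. The angle between $J_B|v_1\rangle$ and $|v_2\rangle$ is $\theta_B=\arccos c_B(1,2)$. Define $\theta_C$ from $J_C|v_2\rangle$ and $|v_3\rangle$, and $\theta_D$ from $J_D|v_3\rangle$ and $|v_1\rangle$. Orthogonal operators preserve angles, so the angle between $J_DJ_CJ_B|v_1\rangle$ and $|v_1\rangle$ is at most $\theta_B+\theta_C+\theta_D$. But a product of three commuting antisymmetric operators is antisymmetric, so this angle is exactly $\pi/2$. This proves Eq.~(\ref{arcsin}).

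To attain equality, let $d=3$, let $B$, $C$ and $D$ be rebits, and take $|v_k\rangle=\cos\varphi_k|\mu\rangle+\sin\varphi_k|\nu\rangle$, with Wootters's three-rebit states. The operator $L$ of any one rebit sends $|\mu\rangle$ to $|\nu\rangle$ and $|\nu\rangle$ to $-|\mu\rangle$. Each $c(j,k)$ is therefore $|\sin(\varphi_k-\varphi_j)|$. Given $\alpha,\beta,\gamma\in[0,\pi/2]$ with sum $\pi$, the choice $(\varphi_1,\varphi_2,\varphi_3)=(0,\alpha,\alpha+\beta)$ yields the values $\sin\alpha$, $\sin\beta$ and $\sin\gamma$.

To obtain Eq.~(\ref{gap}), let $\epsilon_B=(\log_2d-E(\rho_{AB}))\ln2$. We will show that
\begin{equation}
c_B(j,k)\ge1-2\sqrt{d\,\epsilon_B}. \label{ceps}
\end{equation}
Let $a$ and $b$ be any orthonormal pair in the plane of $a_j$ and $a_k$, and put $\Delta=M_a^TM_a-M_b^TM_b$. Measuring $R$ in a real eigenbasis of $\Delta$ produces a real decomposition of $\rho_{AB}$. Let $p_r$ be its probabilities and $\sigma_r$ its reduced states on $A$, and put $x_r=\langle a|\sigma_r|a\rangle$ and $y_r=\langle b|\sigma_r|b\rangle$. Then
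\begin{equation}
\sum_rp_r|x_r-y_r|=\|\Delta\|_1/d,\qquad\sum_rp_r(x_r+y_r)=2/d.
\end{equation}
The entropy of $\sigma_r$ is at most that of its diagonal in a basis containing $a$ and $b$. By Pinsker's inequality, replacing both $x_r$ and $y_r$ by their mean raises the latter entropy, in natural units, by at least $(x_r-y_r)^2/[2(x_r+y_r)]$. The raised value is still at most $\ln d$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation}
\epsilon_B\ge\sum_rp_r\frac{(x_r-y_r)^2}{2(x_r+y_r)}\ge\frac{\|\Delta\|_1^2}{4d}, \label{Delta}
\end{equation}
where terms with $x_r+y_r=0$ are omitted.

Now take $a=a_j$ and $b=a_k$. As a device for the calculation, introduce the complex matrices $M_\pm=(M_a\pm iM_b)/\sqrt2$ and the density matrices $\tau_\pm=M_\pm M_\pm^\dagger$. By Eq.~(\ref{c}), $c_B(j,k)=\frac12\|\tau_+-\tau_-\|_1$. The Fuchs-van de Graaf inequality \cite{FvdG} bounds this from below by $1-\|\sqrt{\tau_+}\sqrt{\tau_-}\|_1$, which by the polar decomposition equals $1-\|M_+^\dagger M_-\|_1$. Moreover,
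\begin{equation}
M_+^\dagger M_-=\tfrac12(\Delta-i\Delta'),\qquad\Delta'=M_a^TM_b+M_b^TM_a,
\end{equation}
and $\Delta'$ is just the matrix $\Delta$ for the pair $(a\pm b)/\sqrt2$. By Eq.~(\ref{Delta}), each of $\Delta$ and $\Delta'$ has trace norm at most $2\sqrt{d\,\epsilon_B}$. This proves Eq.~(\ref{ceps}), and the same bound holds for $C$ and $D$.

Since the sine is increasing and concave on $[0,\pi/2]$, Eq.~(\ref{arcsin}) implies that the three $c$'s add to at most $3\sqrt3/2$. Combining this with Eq.~(\ref{ceps}), we get
\begin{equation}
\epsilon_B+\epsilon_C+\epsilon_D\ge\frac13\big(\sqrt{\epsilon_B}+\sqrt{\epsilon_C}+\sqrt{\epsilon_D}\big)^2\ge\frac{3(2-\sqrt3)^2}{16\,d}.
\end{equation}
Equation (\ref{gap}) follows, because $3(2-\sqrt3)^2/(16\ln2)>1/52$.

\section{Discussion}

The failure of monogamy in the real theory is not confined to one ebit. By Eq.~(\ref{HR}), a system of any dimension can be maximally entangled with two suitable partners. Unlimited sharing, on the other hand, belongs to rebits alone. Wootters suggested that monogamy might survive in the real theory for some other notion of entanglement \cite{Wootters}. We have found that a sharp limit survives for his own notion, once the systems are larger than rebits.

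For equal dimensions, the exceptions to monogamy follow the three normed division algebras beyond the reals. Complex multiplication is commutative and associative, and it gives complete graphs. Quaternions do not commute, and only rings and chains remain. Octonions are not associative either, and only the triangle is left.

These effects depend on the restriction to real decompositions. If we represent quaternions by complex $2\times2$ matrices, then $\re(xyz)$ becomes half the trace of a matrix product. As a complex state, $|T_4\rangle$ is thus locally equivalent to three maximally entangled pairs of qubits, one on each side of the triangle. Each pair of parties then has one ebit. The second ebit is the price of forming the same density matrix from real vectors.

In Result 1 we fixed the graph and allowed any dimensions, and in Result 3 we were free to choose the dimensions. Prescribing both arbitrarily leads to an old problem. Ask whether systems $F$ and $G$ of dimensions $r$ and $s$ can satisfy $F\to A$ and $G\to A$ when $d_A=m$. By (ii) we may assume that the state of $FGA$ is pure. Condition (iii) then says that the rescaled amplitudes define a bilinear map $\mathbb R^r\times\mathbb R^s\to\mathbb R^m$ with $|f\circ g|=|f|\,|g|$, and conversely any such map gives a suitable state. To decide for which $(r,s,m)$ there is such a map is Hurwitz's problem on the composition of sums of squares \cite{Hurwitz1,Shapiro}, for which no general solution is known.

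Two quantitative questions remain. We do not know whether the factor $1/d$ in Eq.~(\ref{gap}) has the right order. And our results, like Wootters's, concern the formation of a single copy of a state. We have not determined how much of the shared entanglement persists in the cost per copy when many copies are made together.

\end{document}
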